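\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\title{A Short Proof of the Even Isomorphism Theorem for Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\pf}{\noindent {\bf Proof:} }

\begin{document}
\maketitle

\section{Introduction.}

A subset $R$ of a group $W$ is a {\it Coxeter generating set}, and
$(W,R)$ is a {\it Coxeter system}, if $R$ consists of involutions and
$W$ has the presentation $\langle R:(st)^{m_{st}}\rangle$, where
$m_{st}$ is the order of $st$ and there is one relator for each pair
$s,t\in R$ with $m_{st}<\infty$. The {\it diagram} of $(W,R)$ has
vertex set $R$ and an edge $[st]$ labeled $m_{st}$ whenever $s\ne t$
and $m_{st}<\infty$. A system and its diagram are {\it even} if every
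edge label is even, and $W$ is {\it even} if it has an even system. We
assume that $W$ is finitely generated, so that all its Coxeter
generating sets are finite.

One group can have several diagrams. Write $D_n$ for the dihedral
group of order $2n$. For odd $n$, the isomorphism
$D_n\times\mathbb Z_2\cong D_{2n}$ trades a triangle labeled $(n,2,2)$
for an edge labeled $2n$. The twists of Brady, McCammond, M\"uhlherr
and Neumann \cite{BMMN} give further examples. Mihalik \cite{M} showed
that these two moves remove any odd edge from a diagram for an even
group, and thereby answered the following question.

\medskip

{\bf The Even Isomorphism Question:} Can one tell from two diagrams
whether they define the same even Coxeter group?

\medskip

Mihalik's proof matches the edges of two diagrams, studies loops of
length four case by case, and passes many times to a quotient of a
minimal counterexample. Mihalik and Ratcliffe \cite{MR} later extended
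its main steps to arbitrary Coxeter groups. Their argument rests on the
theorems of \cite{MRT} that match the irreducible finite subgroups, and
the graph of groups decompositions, of two systems. The general
isomorphism problem has now been solved by Fioravanti's proof of the
twist conjecture \cite{F}, together with the reductions in \cite{HM}
and \cite{MM}.

We give a direct proof of Mihalik's main theorem that uses none of
these results.

\begin{theorem}[Mihalik]\label{T1}
Let $W$ be a finitely generated even Coxeter group, and let $[xy]$ be
an edge with odd label $n$ in a diagram $V'$ for $W$. Then one twist
around $[xy]$, followed by the exchange of one triangle $[xyu]$ for an
edge labeled $2n$, turns $V'$ into another diagram $V''$ for $W$.
\end{theorem}

The proof needs only the standard facts listed in Section 2. The twist
is found by letting $W$ act on one tree. The vertex $u$ is found by
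comparing the orders of the center and the abelianization of one finite
group.

The set to be twisted and the vertex $u$ can be read from $V'$, and
$V''$ has one odd edge fewer than $V'$. So, starting from any finite
diagram, one either reaches an even diagram or meets an odd edge at
which the moves are unavailable, and in the second case the group is
not even. Bahls \cite{B} proved that two even diagrams for a finitely
generated group are isomorphic. As in \cite{M}, this gives a positive
answer to the question above.

\section{Preliminaries.}

Let $(W,R)$ be a Coxeter system. For $s\in R$, let $lk(s)$ be the set
of vertices adjacent to $s$, and let $st(s)=lk(s)\cup\{s\}$. For
$s,t\in R$, let $lk_2(s,t)$ be the set of vertices joined to both $s$
and $t$ by edges labeled 2. We write $g^w=w^{-1}gw$.

\medskip

\noindent {\bf (1) Visual Splittings.} If $A\subset R$, then $A$ is a
Coxeter generating set of $\langle A\rangle$, and every reduced word
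for an element of $\langle A\rangle$ has its letters in $A$
\cite[IV.1.8]{Bourbaki}. Suppose $R=A\cup B$ and no edge joins $A-B$ to
$B-A$. Comparing presentations gives
$$W=\langle A\rangle\ast_{\langle A\cap B\rangle}\langle B\rangle .$$
Consequently, if $A_1$ is any Coxeter generating set of
$\langle A\rangle$ containing $A\cap B$, then $A_1\cup B$ is a Coxeter
generating set of $W$. Its diagram is the union of the diagrams of
$A_1$ and $B$.

We use the action of such an amalgam on its Bass--Serre tree, and the
fact that every finite subgroup fixes a vertex of the tree
\cite[I.4]{Serre}.

\medskip

\noindent {\bf (2) The Two Moves.} Let $[xy]$ have odd label $n$, and
put $L=lk_2(x,y)$ and $C=\{x,y\}\cup L$.

Let $U$ be the vertex set of a union, possibly empty, of components of
the diagram with $C$ deleted. Conjugation by the longest element $d$ of
$\langle x,y\rangle$ interchanges $x$ and $y$ and fixes each element of
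$L$. Apply (1) with $A=U\cup C$, $B=R-U$ and $A_1=A^d=U^d\cup C$. In the
new diagram the edges from $U$ to $x$ end at $y$, the edges from $U$ to
$y$ end at $x$, and nothing else changes. This is the {\it twist} of
$U$ around $[xy]$.

Next suppose that $u\in L$, that every edge at $u$ is labeled 2, and
that $st(x)=st(u)=C$. Then
$\langle C\rangle=\langle x,y,u\rangle\times\langle L-\{u\}\rangle$.
Put $z=xu$. The element $zy=xyu$ has order $2n$ and $(zy)^n=u$, so
$\langle x,y,u\rangle=\langle y,z\rangle\cong D_{2n}$. Apply (1) with
$A=C$, $B=R-\{x,u\}$ and $A_1=\{y,z\}\cup(L-\{u\})$. In the new diagram
the triangle $[xyu]$ has become an edge $[yz]$ labeled $2n$, and $z$ is
joined to each vertex of $L-\{u\}$ by an edge labeled 2. This is the
{\it exchange} of $[xyu]$.

\medskip

\noindent {\bf (3) Finite Subgroups.} An {\it $R$-parabolic} subgroup is
a conjugate of $\langle A\rangle$ for some $A\subset R$. The set $A$ is
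{\it spherical} if $\langle A\rangle$ is finite. Its {\it irreducible
components} are the components of the graph on $A$ that joins
non-commuting elements. They generate the {\it $R$-factors} of
$\langle A\rangle$, and $\langle A\rangle$ is the direct product of
these. The next two facts go back to Tits and to Kilmoyer; see
\cite[Section 3]{FHM}.

\begin{itemize}
\item[(a)] Every finite subgroup of $W$ lies in a maximal finite
subgroup. The maximal finite subgroups are the conjugates of the groups
$\langle M\rangle$, where $M$ is a maximal spherical subset of $R$.
\item[(b)] If $P$ is $R$-parabolic and $A\subset R$, then
$P\cap\langle A\rangle$ is conjugate in $\langle A\rangle$ to
$\langle B\rangle$ for some $B\subset A$. In particular, an
intersection of finite $R$-parabolic subgroups is $R$-parabolic.
\end{itemize}

By (a), a maximal finite subgroup is parabolic for every Coxeter
generating set. This is our only means of comparing two systems.

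\section{A Reduction and Outline}

From now on $(W,S)$ is an even system with diagram $V$, and $(W,S')$ is
a system with diagram $V'$. We fix an edge $[xy]$ of $V'$ with odd label
and put
$$D=\langle x,y\rangle,\qquad L=lk_2(x,y),\qquad C=\{x,y\}\cup L .$$
As in \cite[Section 3]{M}, the theorem reduces to two statements about
$V'$. They correspond to Lemma 4 and Proposition 5 of that paper.

\begin{proposition}\label{P2}
Deleting the edge $[xy]$ and the vertices of $L$ from $V'$ leaves $x$
and $y$ in different components.
\end{proposition}

\begin{proposition}\label{P3}
There is a vertex $u\in L$ such that $st(u)=C$ and every edge at $u$ is
labeled 2.
\end{proposition}

\noindent {\bf Proof of Theorem \ref{T1}:} Let $U$ consist of the
vertices of those components of $V'-C$ that contain a neighbor of $x$.
By Proposition \ref{P2}, no edge joins $U$ to $y$. So after twisting
$U$ around $[xy]$ we have $st(x)=C$. The twist does not change the
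edges at the vertex $u$ of Proposition \ref{P3}, since these all lie in
$C$. Hence the triangle $[xyu]$ can be exchanged. $\bullet$

\medskip

Section 4 fixes a finite subgroup $F$ that is generated by a subset of
$S$ and also by a subset of $S'$. Sections 5 and 6 use $F$ to prove the
two propositions, independently of each other.

\medskip

\noindent {\bf Remark 1} Finite generation is assumed in the proof in
\cite{M} as well, and it cannot be dropped. The group
$D_3\times\bigoplus_{i\geq 1}D_6$ is isomorphic to the even group
$\bigoplus_{i\geq 1}D_6$. In its evident diagram, twisting around the
odd edge changes nothing, and no exchange is possible because every
vertex lies on an edge labeled 3 or 6.

\section{Finite Subgroups of Even Coxeter Groups}

The following observation is also made in \cite[Section 4]{M}.

\begin{lemma}\label{L4}
Each irreducible component of a spherical subset of $S$ or of $S'$ has
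at most two elements.
\end{lemma}

\pf A larger component would contain three elements generating a
$(2,3,3)$, $(2,3,4)$ or $(2,3,5)$ triangle group, since these are the
only irreducible finite Coxeter groups of rank three. This cannot
happen in $S$, where no label is 3. By (a), every finite subgroup of
$W$ therefore embeds in a product of dihedral groups, and so has
abelian commutator subgroup. Each of the three triangle groups contains
$\mathrm{Sym}(4)$ or $\mathrm{Alt}(5)$, whose commutator subgroups are
not abelian. So it cannot happen in $S'$ either. $\bullet$

\medskip

In particular, for $r\in S'$,
\begin{equation}\label{E1}
\langle D,r\rangle\ \hbox{is finite}\quad\Longleftrightarrow\quad r\in C .
\end{equation}

Choose a maximal spherical subset $M'$ of $S'$ containing $x$ and $y$,
and put $F=\langle M'\rangle$. By (a), $F$ is a maximal finite subgroup,
and after replacing $S$ by a conjugate we may assume that
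$$F=\langle M'\rangle=\langle M\rangle\qquad\hbox{with }M\subset S .$$
By Lemma \ref{L4}, each $S$-factor of $F$ is $\mathbb Z_2$ or $D_m$ with
$m\geq 4$ even, and each $S'$-factor is $\mathbb Z_2$ or $D_m$ with
$m\geq 3$. One of the $S'$-factors is $D$.

\section{The Proof of Proposition 2}

Since $x$ is not central in $F$, its projection to some $S$-factor
$\langle a,b\rangle$ is not central. This projection is an involution,
so it is a reflection of the dihedral group $\langle a,b\rangle$. Name
$a,b\in M$ so that it is conjugate to $b$. As $S$ is even, there is a
homomorphism $\chi:W\to\{1,-1\}$ taking $b$ to $-1$ and the rest of $S$
to $1$. By our choice, $\chi(x)=-1$.

Conjugation by $x$ inverts $ab$, so the nontrivial element
$$\rho=(ab)^2=x(ab)^{-1}x(ab)$$
is a commutator of $x$ with an element of $F$. Since $D$ is a direct
factor of $F$, we get $\rho\in[D,D]=\langle xy\rangle$. Thus $\rho$ has
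odd order, and $a\rho a=\rho^{-1}\ne\rho$.

The next lemma is the essential point in the classification of rigid
even groups \cite[Theorem 26]{M}, which is generalized in \cite{MRT}.

\begin{lemma}\label{L5}
In $V$ we have $lk(a)=\{b\}\cup lk_2(a,b)$.
\end{lemma}

\pf Let $s\ne b$ be adjacent to $a$, and let $K$ be a maximal spherical
subset of $S$ containing $a$ and $s$. By (a), $\langle K\rangle$ is
$S'$-parabolic. By (b), $\langle K\rangle\cap F$ is generated by
$F$-conjugates of elements of $M'$. These generators do not all commute
with $\rho$, because $a\in\langle K\rangle\cap F$. But the $F$-conjugates
of the elements of $M'-\{x,y\}$ centralize $D$. Hence $\langle K\rangle$
contains a conjugate of $x$ or of $y=x^d$. So $\chi$ is nontrivial on
$\langle K\rangle$, which means that $b\in K$. By Lemma \ref{L4},
$\{a,b\}$ is an irreducible component of $K$, and so $s\in lk_2(a,b)$.
$\bullet$

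\medskip

By (1) and Lemma \ref{L5}, we have $W=N\ast_E\langle S-\{a\}\rangle$,
where
\begin{align*}
N&=\langle st(a)\rangle=\langle a,b\rangle\times\langle lk_2(a,b)\rangle,\\
E&=\langle lk(a)\rangle=\langle b\rangle\times\langle lk_2(a,b)\rangle .
\end{align*}
Let $p$ be the vertex of the Bass--Serre tree with stabilizer $N$. The
stabilizers of the edges at $p$ are the $N$-conjugates of $E$.

\begin{lemma}\label{L6}
The group $D$ fixes $p$ but fixes no edge at $p$. No element of $S'-C$
fixes $p$.
\end{lemma}

\pf As $M\subset st(a)$, we have $D\leq F\leq N$. The subgroup
$\langle\rho\rangle$ of $D$ is normal in $N$ and is not contained in
$E$, so it fixes no edge at $p$.

Let $r\in S'\cap N$. Then $r$ normalizes $\langle\rho\rangle$, so
$\langle\rho,r\rangle$ is finite and lies in a finite $S'$-parabolic
subgroup $P$. By (b), the group $P\cap D$ has order at most 2 or equals
$D$. It contains $\rho$, so it equals $D$. Thus $\langle D,r\rangle$ is
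finite, and $r\in C$ by (\ref{E1}). $\bullet$

\medskip

We finish with the observation that underlies the visual decompositions
of Mihalik and Tschantz \cite{MT}: adjacent generators have a common
fixed vertex.

Suppose Proposition \ref{P2} is false. Then $V'$ contains an edge path
with vertices $x=r_0,r_1,\ldots,r_{k+1}=y$, where $k\geq 1$ and
$r_1,\ldots,r_k\notin C$. For $0\leq i\leq k$, choose a vertex $p_i$ of
the tree fixed by the finite group $\langle r_i,r_{i+1}\rangle$. For
$1\leq i\leq k$, the element $r_i$ fixes the segment from $p_{i-1}$ to
$p_i$, and it does not fix $p$. So these segments form a path from
$p_0$ to $p_k$ that avoids $p$. It follows that the segments from $p$
to $p_0$ and from $p$ to $p_k$ begin with the same edge. Now $x$ fixes
the first segment and $y$ fixes the second, so $D$ fixes this edge.
This contradicts Lemma \ref{L6}. $\bullet$

\medskip

\noindent {\bf Remark 2} Theorem 2 of \cite{M} is an immediate
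consequence. A simple loop of length at least 4 through $[xy]$ must
contain a vertex $v\in L$, and then $[vx]$ or $[vy]$ is a chord of the
loop.

\section{The Proof of Proposition 3}

For a finite subgroup $H$ of $W$, let $\FC(H)$ be the intersection of
the maximal finite subgroups that contain $H$. This is the {\it finite
continuation} of Franzsen, Howlett and M\"uhlherr \cite{FHM}, applied
to a subgroup in place of an element. Three properties follow from the
definition.

\begin{itemize}
\item[(i)] If $H_1\leq\FC(H)$, then $\FC(H_1)\leq\FC(H)$.
\item[(ii)] An element that normalizes $H$ normalizes $\FC(H)$.
\item[(iii)] For $w\in W$, the group $\langle H,w\rangle$ is finite if
and only if $\langle\FC(H),w\rangle$ is finite.
\end{itemize}

Put $Q=\FC(D)$. We look for an $S'$-factor $\langle u\rangle$ of order 2
with $\FC(\langle u\rangle)=Q$. Both \cite[Section 5]{M} and
\cite[Lemma 3.4]{MR} also search for $u$ in an intersection of finite
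parabolic subgroups, the first by an inclusion-exclusion count. Here
the count is made in a single quotient of $Q$.

\begin{lemma}\label{L7}
If $H$ is normal in $F$, then $\FC(H)$ is a product of $S$-factors of
$F$, and also a product of $S'$-factors of $F$.
\end{lemma}

\pf The group $\FC(H)$ lies in $F$, is normal in $F$ by (ii), and is
$S$-parabolic by (a) and (b). By (b) it is $F$-conjugate, and hence
equal, to $\langle B\rangle$ for some $B\subset M$. If $s\in B$ and
$t\in M$ do not commute, then $tst$ is a reduced word for an element of
$\langle B\rangle$, so $t\in B$. Thus $B$ is a union of irreducible
components of $M$. The same argument applies to $S'$. $\bullet$

\medskip

Call an $S$-factor or $S'$-factor $X$ of $F$ {\it full} if $\FC(X)=Q$.
Every full factor lies in $Q$, and $D$ is full.

\begin{lemma}\label{L8}
The product of the full $S$-factors is isomorphic to the product of the
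full $S'$-factors.
\end{lemma}

\pf Let $Q_0$ be generated by all proper subgroups of $Q$ of the form
$\FC(H)$ with $H$ normal in $F$. By Lemma \ref{L7}, $Q$ is a product of
$S$-factors. If one of these, say $X$, is not full, then $\FC(X)$ is a
proper subgroup of $Q$ by (i), so $X\leq Q_0$. Conversely, each group
$\FC(H)$ in the definition of $Q_0$ is a product of $S$-factors, and by
(i) none of them is full. So $Q_0$ is the product of the $S$-factors in
$Q$ that are not full, and $Q/Q_0$ is isomorphic to the product of the
full $S$-factors. The definitions of $Q$ and $Q_0$ do not depend on
$S$, and the same argument applies to $S'$. $\bullet$

\medskip

For a finite group $G$ with center $Z(G)$, put
$$\varepsilon(G)=\frac{|Z(G)|^2}{|G/[G,G]|}.$$
This number is multiplicative over direct products. Its value is $2$ on
$\mathbb Z_2$, is $1$ on $D_m$ for even $m\geq 4$, and is $1/2$ on $D_m$
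for odd $m\geq 3$. Since $S$ is even, the product of the full
$S$-factors has $\varepsilon\geq 1$. By Lemma \ref{L8}, so does the
product of the full $S'$-factors. One of the latter is $D$, and
$\varepsilon(D)=1/2$. Hence another one has order 2. It is
$\langle u\rangle$, where $\{u\}$ is an irreducible component of $M'$.
In particular $u\in L$.

Let $r\in S'$. Since $\FC(\langle u\rangle)=\FC(D)$, property (iii)
shows that $\langle u,r\rangle$ is finite exactly when
$\langle D,r\rangle$ is finite. By (\ref{E1}), this says that
$st(u)=C$.

Finally, each $r\in C$ normalizes $D$, and hence $Q$. So
$rur\in Q\leq\langle M'\rangle$. If $r$ did not commute with $u$, the
word $rur$ would be reduced and $r$ would belong to $M'$. But $u$
commutes with every element of $M'$. Therefore every edge at $u$ is
labeled 2. This proves Proposition \ref{P3}, and with it Theorem
\ref{T1}. $\bullet$

\end{document}
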